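\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb,hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\symm{\mathfrak{S}}
\def\Conf{\operatorname{Conf}}
\def\sgn{\mathrm{sgn}}
\def\gr{\operatorname{gr}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}

\title[A four-point relation and Whitehouse's lifts]{On a four-point relation and the Early--Reiner description of Whitehouse's lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Early and Reiner's description of the cohomology ring of $\Conf^n SU_2/SU_2$ is deduced from the symmetry of four points, and its identification with Whitehouse's representations from a count of the components of a forest.
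\end{abstract}

\maketitle

\section{Introduction}

The \emph{Eulerian idempotents} of Gerstenhaber and Schack \cite{GS} come from the signed shuffle element
$$
s_m:=\sum_{i=1}^{m-1}\ \sum_{\substack{w\in\symm_m:\ w_1<\cdots<w_i,\\ w_{i+1}<\cdots<w_m}}\sgn(w)\,w
$$
of $\QQ\symm_m$. It is diagonalizable with eigenvalues $2^j-2$ for $1\le j\le m$, and $e^{(j)}_m$ denotes the corresponding spectral idempotent. Let $\gamma=(1,2,\ldots,n)$ and $\Lambda_n:=\frac1n\sum_{i=0}^{n-1}\sgn(\gamma)^i\gamma^i$. Whitehouse \cite{Wh} showed that $\Lambda_n$ commutes with $s_{n-1}$, and introduced the $\symm_n$-representations
$$
F_n^{(j)}:=e^{(j)}_{n-1}\Lambda_n\,\QQ\symm_n \qquad (1\le j\le n-1).
$$
Thus $F_n^{(j)}$ is the $(2^j-2)$-eigenspace for left multiplication by $s_{n-1}$ on $\Lambda_n\QQ\symm_n$.

Early and Reiner \cite{ER} realized these representations both as the cohomology of a configuration space and as an explicit subalgebra of a ring of F.~Cohen. We give a shorter proof of their theorem. Cohomology is taken with rational coefficients, $[m]:=\{1,\ldots,m\}$, and $\Conf^mY$ is the space of $m$-tuples of distinct points of $Y$.

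\vskip.1in
\noindent{\bf Definition.}
Let $\UU^m$ be the commutative graded $\QQ$-algebra with generators $u_{ij}$ of degree one, for $i\ne j$ in $[m]$, and relations
$$
u_{ij}+u_{ji}=0,\qquad u_{ij}^2=0,\qquad u_{ij}u_{jk}+u_{jk}u_{ki}+u_{ki}u_{ij}=0
$$
for distinct $i,j,k$. Put $v_{ijk}:=u_{ij}+u_{jk}+u_{ki}$, and let $\VV^m\subseteq\UU^m$ be the subalgebra that the $v_{ijk}$ generate. The group $\symm_m$ acts on both algebras by permuting subscripts.
\vskip.1in

Our only topological input is Cohen's theorem \cite[Ch.~III, \S\S6--7]{Co}, which is already needed to state the result. Fix a generator $u$ of $H^2\Conf^2\RR^3$. Sending $u_{ij}$ to the pullback of $u$ along $p\mapsto(p_i,p_j)$ gives a degree-doubling ring isomorphism $\UU^m\cong H^*\Conf^m\RR^3$, and this ring has a basis consisting of the $m!$ monomials
\begin{equation}\label{basis}
u_{i_1j_1}\cdots u_{i_dj_d}\qquad\text{with } j_1<\cdots<j_d\text{ and } i_t<j_t\text{ for all }t.
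\end{equation}
We identify the two rings from now on.

\vskip.1in
\noindent{\bf Definition.}
Let $X_m:=\Conf^mSU_2/SU_2$ be the quotient by simultaneous left translation. Identify $\RR^3$ with $SU_2\setminus\{1\}$ by any homeomorphism. Translating the last point to $1$ gives an $\symm_{m-1}$-equivariant homeomorphism
$$
h:X_m\longrightarrow\Conf^{m-1}\RR^3,\qquad [p_1,\ldots,p_m]\longmapsto(p_m^{-1}p_1,\ldots,p_m^{-1}p_{m-1}),
$$
with inverse $(p_1,\ldots,p_{m-1})\mapsto[p_1,\ldots,p_{m-1},1]$. For distinct $i,j,k$ in $[m]$, let $y_{ijk}\in H^2X_m$ be the pullback of $h^*u\in H^2X_3$ along $[p]\mapsto[p_i,p_j,p_k]$.
\vskip.1in

The proof rests on the following relation. The relation itself is known (see \S\ref{later}). What matters here is that symmetry alone forces it, coefficients included.

\begin{proposition}\label{four}
The classes $y_{ijk}$ are alternating in their subscripts, and for distinct $i,j,k,\ell$,
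$$
y_{ijk}=y_{ij\ell}+y_{jk\ell}+y_{ki\ell}.
$$
\end{proposition}

The link with Whitehouse's representations is \cite[Prop.~2]{ER}. We reprove it directly from the definition of $F^{(j)}_n$.

\begin{proposition}\label{lifts}
For $0\le d\le n-2$, one has $\sgn\otimes F_n^{(n-1-d)}\cong H^{2d}X_n$ as $\symm_n$-representations.
\end{proposition}

To state the main theorem, consider the inclusion $\iota$ and the quotient map $\pi$ in
$$
\Conf^n\RR^3\overset{\iota}{\longrightarrow}\Conf^nSU_2\overset{\pi}{\longrightarrow}X_n\overset{h}{\longrightarrow}\Conf^{n-1}\RR^3 .
$$

\begin{theorem}[{Early--Reiner \cite[Thm.~3]{ER}}]\label{main}
Let $n\ge3$, and let $\varphi$ be the map of polynomial rings sending $u_{ij}$ to $v_{ijn}$ for $i\neq j$ in $[n-1]$.
\begin{enumerate}
\item[(i)] The map $\varphi$ descends to an $\symm_{n-1}$-equivariant algebra injection $\overline\varphi:\UU^{n-1}\hookrightarrow\UU^n$.
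\item[(ii)] The image of $\overline\varphi$ is $\VV^n$.
\item[(iii)] One has $\overline\varphi=(h\circ\pi\circ\iota)^*$, and there is a commutative diagram
$$
\xymatrix{
H^*\Conf^n\RR^3\ar@{=}[d] & H^*X_n\ar[l]_-{(\pi\circ\iota)^*} & H^*\Conf^{n-1}\RR^3\ar[l]_-{h^*}\ar@{=}[d]\\
\UU^n & \VV^n\ar[l]_-{\supseteq}\ar[u] & \UU^{n-1}\ar[l]_-{\overline\varphi}
}
$$
whose middle arrow is a degree-doubling $\symm_n$-equivariant algebra isomorphism. For $0\le d\le n-2$,
$$
\sgn\otimes F_n^{(n-1-d)}\cong H^{2d}X_n\cong(\VV^n)_d .
$$
\end{enumerate}
\end{theorem}

In \cite{ER}, the first equality in (iii) is stated up to an unspecified scalar $c\in\QQ^\times$; here $c=1$. The twist by $\sgn$ appears in \cite[Prop.~2]{ER} but is left out of the last display of \cite[Thm.~3]{ER}. The case $d=0$ shows that it is needed.

Sections~\ref{four-section}, \ref{lifts-section} and \ref{main-section} prove the three statements in turn. Section~\ref{lifts-section} is used only for the isomorphism involving $F_n^{(n-1-d)}$, so Sections~\ref{four-section} and~\ref{main-section} alone prove the rest of the theorem. Section~\ref{remarks} compares the argument with earlier ones.

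\section{Proof of Proposition~\ref{four}}\label{four-section}

For distinct $a_1,\ldots,a_m$ in $[N]$, define $r_{a_1\cdots a_m}:X_N\to X_m$ by $[p]\mapsto[p_{a_1},\ldots,p_{a_m}]$. Straight from the definitions,
\begin{equation}\label{natural}
r_{a_1\cdots a_m}^*\,y_{ijk}=y_{a_ia_ja_k}\qquad\text{and}\qquad h^*u_{ij}=y_{ijm}\ \text{ in }H^2X_m .
\end{equation}
By the first formula, $\symm_m$ acts on the $y_{ijk}$ by permuting subscripts, and it suffices to prove the two assertions in $X_3$ and $X_4$ respectively.

The transposition $(1,2)$ acts by $-1$ on the line $H^2X_3$, because $u_{21}=-u_{12}$. Every transposition is conjugate to $(1,2)$, so also acts by $-1$. Hence $y_{ijk}$ is alternating.

By \eqref{basis} and \eqref{natural}, the classes $y_{124},y_{234},y_{314}$ form a basis of $H^2X_4$. The cycle $(1,2,3)$ permutes them cyclically and fixes $y_{123}$, so for some scalar $a$,
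$$
y_{123}=a\,(y_{124}+y_{234}+y_{314}).
$$
Apply the transposition $(3,4)$ to this equation, and then substitute for $y_{123}$:
$$
y_{124}=a\,(y_{123}-y_{234}-y_{314})=a^2\,y_{124}+(a^2-a)(y_{234}+y_{314}).
$$
Comparing coefficients gives $a=a^2=1$. \qed

\section{Proof of Proposition~\ref{lifts}}\label{lifts-section}

We show that both sides are the $d$th graded piece of a filtered ring of functions on cyclic orders.

\subsection{Whitehouse's representations as eigenspaces}

Write permutations as words $w=w_1\cdots w_n$, and identify a function $f:\symm_n\to\QQ$ with the element $\sum_wf(w)\,w^{-1}$ of $\QQ\symm_n$. Left multiplication by $\sigma$ then sends $f$ to the function $w\mapsto f(w_{\sigma_1}\cdots w_{\sigma_n})$. Right multiplication, which gives the $\symm_n$-action, relabels the letters.

The automorphism $w\mapsto\sgn(w)w$ of $\QQ\symm_n$ removes the signs from $\Lambda_n$ and $s_{n-1}$. It carries $\Lambda_n\QQ\symm_n$ to the space $C$ of functions invariant under rotation of words. Such a function is freely determined by its values on the words ending in $n$, and we evaluate it only on these. The automorphism carries $s_{n-1}+2$ to an operator $T$ on $C$, commuting with $\symm_n$, given by
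$$
(Tf)(w)=\sum_{A\subseteq[n-1]}f(w^A).
$$
Here $w^A$ is obtained from $w$ by moving the letters of $A$ to the front, keeping their relative order. The terms $A=\emptyset$ and $A=[n-1]$ account for the added $2$. Thus
\begin{equation}\label{eigenspace}
\sgn\otimes F_n^{(j)}\cong\ker(T-2^j).
\end{equation}

\subsection{The filtration}

Give $C$ the pointwise product. Let $x_{ijk}\in C$ take the value $1$ on words in which $i,j,k$ occur in this cyclic order, and $-1$ on the others. These functions are alternating, and $\symm_n$ permutes their subscripts. For $i,j<n$, the function $x_{ij}:=x_{ijn}$ is $1$ or $-1$ according as $i$ precedes or follows $j$. Hence
\begin{equation}\label{heaviside}
x_{ijk}=x_{ij}+x_{jk}+x_{ki}\qquad\text{for } i,j,k<n .
\end{equation}
Let $C_d$ be the span of all products of at most $d$ of the $x_{ijk}$, with $C_{-1}:=0$. This is an $\symm_n$-stable filtration, and by \eqref{heaviside} the $x_{ij}$ alone define the same one. It exhausts $C$, since the $x_{ij}$ separate the words ending in $n$.

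We have $x_{ji}=-x_{ij}$ and $x_{ij}^2=1$, and squaring \eqref{heaviside} gives $x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=-1$. So $u_{ij}\mapsto x_{ij}$ defines a surjection from $\UU^{n-1}$ onto $\gr C:=\bigoplus_dC_d/C_{d-1}$. It is an isomorphism, because both algebras have dimension $(n-1)!$. The resulting isomorphism $H^*X_n\cong\gr C$ sends $y_{ijn}$ to $x_{ijn}$. By Proposition~\ref{four} and \eqref{heaviside}, it sends every $y_{ijk}$ to $x_{ijk}$, and is therefore $\symm_n$-equivariant:
\begin{equation}\label{graded}
H^{2d}X_n\cong C_d/C_{d-1}.
\end{equation}

\subsection{Counting components}

In the graph of a monomial \eqref{basis}, each vertex has at most one smaller neighbor, so the graph is a forest. Hence $C_d/C_{d-1}$ is spanned by products $x_\Gamma$ of the $x_{ij}$ over the edges of a forest $\Gamma$ on $[n-1]$ with $d$ edges. Such a forest has $n-1-d$ components.

If $A$ separates $i$ from $j$, then $x_{ij}(w^A)$ does not depend on $w$. Otherwise it equals $x_{ij}(w)$. So the function $w\mapsto x_\Gamma(w^A)$ equals $x_\Gamma$ when $A$ is a union of components of $\Gamma$, and lies in $C_{d-1}$ for every other $A$. It follows that $T$ preserves the filtration and acts on $C_d/C_{d-1}$ as the scalar $2^{n-1-d}$.

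These scalars are distinct, so $\ker(T-2^{n-1-d})$ is a complement to $C_{d-1}$ in $C_d$. It is $\symm_n$-stable, and hence isomorphic to $C_d/C_{d-1}$. Now apply \eqref{eigenspace} and \eqref{graded}. \qed

\section{Proof of Theorem~\ref{main}}\label{main-section}

Use $h$ to identify $\Conf^n\RR^3$ with $X_{n+1}$, so that $(p_1,\ldots,p_n)=[p_1,\ldots,p_n,1]$ and $u_{ij}=y_{i,j,n+1}$. The $\symm_n$-equivariant map $q:=\pi\circ\iota$ then becomes the map $r_{1\cdots n}:X_{n+1}\to X_n$ that forgets the last point. By \eqref{natural} and Proposition~\ref{four} with $\ell=n+1$,
$$
q^*y_{ijk}=u_{ij}+u_{jk}+u_{ki}=v_{ijk}.
$$
The ring $H^*X_n$ is generated by the $y_{ijk}$, since those of the form $y_{ijn}=h^*u_{ij}$ already generate it. So the image of $q^*$ is $\VV^n$.

The homeomorphism of $X_{n+1}$ that exchanges the last two points turns $q$ into $r_{1\cdots(n-1)(n+1)}$. Under $h$, this is the projection $\Conf^n\RR^3\to\Conf^{n-1}\RR^3$ forgetting $p_n$. That projection is injective on cohomology, as it takes the basis \eqref{basis} of $\UU^{n-1}$ to a subset of the basis of $\UU^n$. Hence $q^*$ is injective too.

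Thus $q^*:H^*X_n\to\VV^n$ is an $\symm_n$-equivariant algebra isomorphism, and we take its inverse as the middle arrow in (iii). The composite $q^*h^*$ is an $\symm_{n-1}$-equivariant algebra isomorphism $\UU^{n-1}\to\VV^n$, and it sends $u_{ij}$ to $q^*y_{ijn}=v_{ijn}$. So $\varphi$ descends, and $\overline\varphi=q^*h^*=(h\circ\pi\circ\iota)^*$. This proves (i), (ii) and (iii), with Proposition~\ref{lifts} supplying the isomorphism with $\sgn\otimes F_n^{(n-1-d)}$. \qed

\section{Remarks}\label{remarks}

\subsection{Relation to the proof of Early and Reiner}

Two ideas are retained from \cite[\S4]{ER}: one reduces to a small case by forgetting points, and there the $\symm_3$-symmetry determines a class up to a scalar. Early and Reiner show that this scalar is nonzero by computing the degree of a self-map of the $2$-sphere, using a homotopy that sends a point to infinity. They prove (i) and (ii) separately, by checking relations among the $v_{ijk}$ and constructing a retraction. A dimension count and a comparison of scalars then give (iii).

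Here the point at infinity is treated as one more point of the configuration. Exchanging it with another point determines the scalar in Section~\ref{four-section} and gives injectivity in Section~\ref{main-section}. No homotopy is constructed and no dimension count enters those sections. The quadratic relations among the $v_{ijk}$ need no checking, because $q^*h^*$ is a ring map. Both sections apply verbatim with coefficients in $\ZZ$, apart from the appeal to Proposition~\ref{lifts}.

The proof of Proposition~\ref{lifts} in \cite[\S\S2--3]{ER} combines three inputs: a Leray--Serre spectral sequence from \cite{MPY}, Whitehouse's virtual character formula \cite[Thm.~3.4]{Wh}, and a comparison of the character computations of Hanlon \cite{Ha} and of Sundaram and Welker \cite{SW}. Section~\ref{lifts-section} uses none of them.

\subsection{Relation to other descriptions of $H^*X_n$}\label{later}

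The extension of the $\symm_{n-1}$-action on $\UU^{n-1}$ to $\symm_n$ was constructed algebraically by Mathieu \cite{Ma}, and again by d'Antonio and Gaiffi \cite{dAG}.

The cyclic Heaviside functions, which are the $x_{ijk}$ up to normalization, and the isomorphism \eqref{graded} are due to Moseley, Proudfoot and Young \cite[Rmk.~2.9]{MPY}. Their argument uses $U(1)$-equivariant cohomology. Matherne, Miyata, Proudfoot and Ramos \cite[Thm.~A.4]{MMPR} deduce from it a presentation of $H^*X_n$ that contains the relation of Proposition~\ref{four}. We argue in the opposite direction, and so avoid equivariant cohomology.

Crowley, Dorpalen-Barry, Henriques and Proudfoot \cite{CDHP} compute the integral cohomology of the analogue of $X_n$ for an arbitrary graph, a much more general result. Boyd, Bregman and Steinebrunner \cite[Prop.~6.3]{BBS} give an $\symm_n$-equivariant presentation of $H^*\Conf^nS^3$ that also uses classes indexed by triples. We have not compared the details of their proof with Section~\ref{four-section}.

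\subsection{Relation to Heaviside functions and shuffles}

The filtration by the $x_{ij}$ and the isomorphism $\UU^{n-1}\cong\gr C$ are due to Varchenko and Gelfand \cite{VG}. The idea of finding eigenvectors of shuffling operators through this filtration is Denham's \cite{De}, and Brauner \cite{Br} relates the filtration to Eulerian representations of reflection groups. Section~\ref{lifts-section} applies this idea to cyclic orders, where it produces Whitehouse's lifts.

\end{document}
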